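\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
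\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\und}{\underline}

\title[Poisson birational classification of moduli of triples]
{Poisson birational classification of moduli spaces of triples
on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Fix a complex elliptic curve $X$ and a non-zero holomorphic $1$-form $\om$
on it. Polishchuk \cite{P} attached to these data a Poisson structure on
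every moduli space of stable triples $\Phi:E_2\to E_1$ in the sense of
Bradlow and Garc\'{\i}a-Prada \cite{BG}. Among the spaces with fixed
determinants are the projective spaces $\MM(d,r)=\P\Ext^1(E,\O)$, where $E$
is stable of degree $d$ and rank $r$, with the brackets of Feigin and
Odesskii \cite{FO}. For $r$ and $r+1$ prime to $d$ he showed that the
Poisson birational type of $\MM(d,r)$ is constant on the orbits of the group
$\fS_3$ generated by $r\mapsto r^{-1}$ and $r\mapsto -r-1$. Here we classify
all the moduli spaces of stable triples up to Poisson birational equivalence,
for arbitrary ranks, degrees and stability parameters, with fixed or with
variable determinants.

The answer is read off from the lattice triangle with vertices $0$,
$(\rk E_2,\deg E_2)$ and $(\rk E_1,\deg E_1)$. Let $g$ be the number of its
interior lattice points, let $a,b,c$ be the lattice lengths of its sides,
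and put $h=\gcd(a,b,c)$. Let $\bS$ be the projective plane with the Poisson
structure vanishing on the cubic $X$. If $h=1$ or $g=0$, the moduli space
with fixed determinants is Poisson birational to
$$\bS^g\times\P^{a+b+c-3},$$
with the zero bracket on the last factor. No extension of the field of
Casimir functions is needed. In all other cases such a decomposition does
not exist, and a complete set of invariants consists of $(X,\om)$, the
number $g$ and the unordered triple $(a,b,c)$. The precise statement is
Theorem \ref{main}.

For example, for given $(X,\om)$ the type of $\MM(d,r)$ depends exactly on
$d$ and $\gcd(d,r+1)$. Thus all the $\fS_3$-orbits of \cite{P} with a given
$d$ merge into one class. As a second example, take the triples with
vectors $(8,12),(1,0)$ and those with vectors $(3,6),(2,0)$. Both give
$\bS^4\times\P^3$. After all four vectors are doubled, the two moduli spaces
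still have the same dimension and birationally isomorphic general symplectic
leaves, but they are no longer Poisson birational.

Let us describe the closest earlier work. Explicit formulas for the Cremona
transformations of \cite{P} were found in \cite{P2}. The symplectic leaves
were studied in \cite{FO}, \cite{HP1} and \cite{CKS}. Hua and Polishchuk
\cite{HP2} introduced Poisson moduli spaces of chains of semistable objects
and proved that autoequivalences preserve the bracket up to a scalar.
\'Etale Darboux coordinates for Borel reductions of principal bundles were
constructed in \cite{FMP}. Moduli spaces of filtered sheaves on $X$
attached to lattice polygons are studied in \cite{Boo}, where complements of
anticanonical curves in del Pezzo surfaces are obtained in this way; see
also the announcement of work of Bousseau, Bridgeland and Giovenzana in
\cite{HKKP}. As far as we know, the birational classification was open even
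for the spaces $\MM(d,r)$.

To construct birational maps we glue moduli spaces of exact triangles and
flip diagonals of lattice quadrilaterals. This imitates the coordinates of
Fock and Goncharov \cite{FG} and the gluing of Hamiltonian spaces in
\cite{MT}. The idea of a Euclidean algorithm ending at a greatest common
divisor, and the use of weights to control a Brauer class, come from King
and Schofield \cite{KS}. To show that birational maps do not exist we use a
variant of the invariant of Artin and Mumford \cite{AM}, in which
ramification is tested only along the divisors where the bivector is
regular. Valuations compatible with a bracket were used to distinguish
Poisson fields in \cite{HTWZ}. We do not treat the other structure groups
considered in \cite[Sec.~6]{P}.

\section{Triples and lattice triangles}

Let $x_0$ be the origin of $X$. For $F\in D^b(X)$ put
$v(F)=(\rk F,\deg F)$, and define $z(F)\in X$ by
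$\det F\simeq\O(z(F)+(\deg F-1)x_0)$. Both are additive in exact triangles.
The {\it length} of a vector in $\Z^2$ is the greatest common divisor of its
coordinates. Objects and triangles are considered up to even shift.

We use the following standard facts (see \cite{A}, \cite{Tu}, \cite{Mu},
\cite{ST}). A stable object is a shift of a stable bundle or of a sheaf
$\O_x$. For a primitive vector $u$, the stable objects of class $u$ are
parametrized by $z\in X$, and there is a universal family. Call an object of
class $mu$ {\it regular} if it is a sum of $m$ non-isomorphic stable objects
of class $u$ placed in the same degree. The set of their $m$ invariants $z$
is its {\it spectrum}. A general bundle of any class is regular.

Let $\Gamma$ be the group of autoequivalences generated by tensor products
with line bundles and by the twist
$T_\O(F)=\Cone(R\Gamma(F)\ot\O\to F)$. It preserves stability and acts on
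classes through a surjection onto $\SL_2(\Z)$. Each element of $\Gamma$
changes $z(F)$ by a point depending only on $v(F)$. Products of conjugates
of line bundles of degree $0$ fix all classes and realize every
transformation
\begin{equation}\label{shift}
z(F)\mapsto z(F)+\lambda(v(F)),\qquad \lambda\in\Hom(\Z^2,X).
\end{equation}

Let $\De$ be a lattice triangle with vertices $p_0,p_1,p_2$ in
counterclockwise order. Areas are normalized so that a unimodular triangle
has area $1$. The {\it height} over a side is the area divided by the length
of that side. The {\it content} of $\De$ is the greatest common divisor of
the lengths of any two sides; it divides the third length as well. Denote by
$[\De]$ the stack of exact triangles
$$A\to B\to C\to A[1]$$
of regular objects of classes $p_1-p_0$, $p_2-p_0$, $p_2-p_1$. We call
$A$, $C$, $B[1]$ the {\it sides} of the exact triangle. Renumbering the
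vertices cyclically amounts to rotating it twice. All three arrows are
non-zero. Hence, if $A$ and $C$ have positive rank, the triangle is a short
exact sequence of bundles with increasing slopes. This can always be
arranged by applying an element of $\Gamma$.

\begin{lem}\label{gen}
The stack $[\De]$ is a dense open substack of a vector bundle over the stack
of pairs of regular objects corresponding to any two of its sides.
\end{lem}

\Pf. We may assume that the two sides are $A$ and $C$, and that they are
bundles. Since $\Hom(C,A)=0$, the extensions of $C$ by $A$ form a vector
bundle over the stack of pairs $(A,C)$. The map sending an extension to its
middle term is smooth, because $\Ext^1(A,C)=0$. Therefore the middle term of
a general extension is regular.
\ed

Let $\MM_\si$ be a non-empty moduli space of $\si$-stable triples
$\Phi:E_2\to E_1$ with $v(E_i)=v_i=(r_i,d_i)$, $r_i>0$. We assume that
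$$\de=r_2d_1-r_1d_2>0,$$
since otherwise $\dim\MM_\si\le1$. Let $\De$ be the triangle with vertices
$0,v_2,v_1$. It has area $\de$. Let $a,b,c$ be the lengths of its sides, $h$
its content and $g$ the number of its interior lattice points. By Pick's
formula,
$$2g=\de+2-(a+b+c).$$

For a stable triple one has $\Ext^1(E_2,E_1)=0$ (see \cite[Lemma 4.4]{BG}
and \cite[Sec.~1]{P}). So the map forgetting $\Phi$ is smooth, and $E_1$,
$E_2$ are regular at a general point of every component of $\MM_\si$.
By Lemma \ref{gen}, $\MM_\si$ is irreducible of dimension $\de+1$ and is
birational to the coarse space of $[\De]$. Every pair $v_1,v_2$ with $\de>0$
occurs: if the $E_i$ are regular and all components of $\Phi$ between their
summands are non-zero, the triple is stable for $\si$ slightly larger than
$\mu(E_1)-\mu(E_2)$.

The bivector $\pi$ of \cite[Sec.~2]{P} is defined as follows. The tangent
and cotangent spaces at a triple are the first hypercohomology groups of
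the complexes
\begin{align*}
\und{\End}E_1\oplus\und{\End}E_2&\to\und{\Hom}(E_2,E_1),
&(u^1,u^2)&\mapsto u^1\Phi-\Phi u^2,\\
\und{\Hom}(E_1,E_2)&\to\und{\End}E_1\oplus\und{\End}E_2,
&\psi&\mapsto(-\Phi\psi,\psi\Phi).
\end{align*}
The map $\pi$ is induced by $\psi\mapsto(\Phi\psi,\psi\Phi)$ in degree $0$
and by zero in degree $1$. We normalize Serre duality by means of residues.
It is proved in \cite{P} that $\pi$ is a Poisson structure and that
$\det:\MM_\si\to X^2$ is a Casimir map. Since $\de\neq0$, translations and
tensor products trivialize this family of Poisson varieties after an
isogeny of $X^2$. We denote its fibre by $\MM_\si^0$.

Pull-back by $[-1]:X\to X$ changes the sign of $\pi$. So does passage to the
dual triple, which acts on the tangent complex by
$(u^1,u^2)\mapsto(-u^{2*},-u^{1*})$. The composition is a Poisson
isomorphism, and it reverses the cyclic order of $a,b,c$.

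Let $\bS$ be the plane containing $X$ as the cubic embedded by $|3x_0|$,
with the bivector inverse to the $2$-form which has a simple pole along $X$
with residue $\om$.

\begin{thm}\label{main}
Let $M=\MM_\si$ and $e=2$, or let $M=\MM^0_\si$ and $e=0$. The Poisson
structure on $M$ has generic rank $2g$, and the following holds.

\noindent
{\rm (i)} $M$ is Poisson birational to the product of $\bS^g$ and a variety
with zero bracket if and only if $h=1$ or $g=0$. In that case it is Poisson
birational to $\bS^g\times\P^{a+b+c-3}\times X^e$.

\noindent
{\rm (ii)} Assume that $g>0$. Let $M'$ be a second such space, with the same
$e$, associated with a pair $(X',\om')$. Then $M$ and $M'$ are Poisson
birational if and only if $(X,\om)\simeq(X',\om')$, $g=g'$, and at least one
of the following conditions holds:
\begin{itemize}
\item $h=h'=1$ and $a+b+c=a'+b'+c'$;
\item $(a',b',c')$ is a permutation of $(a,b,c)$.
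\end{itemize}
\end{thm}

\section{Two-forms}

In this section we express the symplectic form on the leaves in a way that
is additive under gluing. Let $k\supset\C$ be a field and put
$\Omega^i=\Omega^i_{k/\C}$. For $z\in X(k)$ write $dz=z^*\om\in\Omega^1$.
Let $x_1$ be a point of order $2$ and put $U_i=X_k\setminus\{x_i\}$ for
$i=0,1$. For a function $f$ on $U_0\cap U_1$ put $\Res f=\Res_{x_0}f\om$.
This vanishes if $f$ extends to $U_0$ or to $U_1$.

By a connection on a sheaf $E$ we mean a map $E\to E\ot_k\Omega^1$
satisfying the Leibniz rule for the differential $1\ot d$ of $\O_X\ot k$.
A {\it gauge} on a bundle $E$ is a pair $\nabla=(\nabla_0,\nabla_1)$ of
connections on the affine open sets $U_0$, $U_1$. Connections on
$U_0\cap U_1$ form an affine space with the skew-symmetric pairing
$\lan u,u'\ran=\Res\tr(u\wedge u')\in\Omega^2$. For two gauges set
\begin{equation}\label{area}
[\nabla']-[\nabla]=\tfrac12\lan\nabla'_0-\nabla_1,\nabla'_1-\nabla_0\ran.
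\end{equation}
This is the area of the quadrilateral $\nabla_0\nabla_0'\nabla_1'\nabla_1$.
The connections which extend to $U_i$ form an isotropic affine subspace, so
(\ref{area}) is a cocycle. It defines an $\Omega^2$-torsor $\DD(E)$, in which
every gauge $\nabla$ gives a point $[\nabla]$.

For an exact sequence of bundles $0\to A\to B\to C\to0$, the gauges
preserving $A$ give an isomorphism $\DD(B)\simeq\DD(A)+\DD(C)$, because the
trace is additive. These isomorphisms are natural, associative and
commutative. In other words, $\DD$ is a determinant functor.

We need the following extension property. Restriction of determinant
functors from $D^b(X_k)$ to the exact category of bundles, or of bundles with
$H^0=0$, is an equivalence of categories. For the restriction to coherent
sheaves this is Breuning's comparison theorem for a bounded $t$-structure
\cite[Sec.~5]{Br}. The rest follows from Quillen's resolution theorem, since
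the universal determinant functor of an exact category takes values in a
Picard groupoid with homotopy groups $K_0$ and $K_1$ \cite[Sec.~4]{De}.
Thus $\DD$ extends to all objects and exact triangles of $D^b(X_k)$,
compatibly with extensions of $k$.

Call a field {\it small} if it has transcendence degree at most $1$ over
$\C$. Then $\Omega^2=0$. Hence a presentation of $F$ as a direct sum of
objects, each defined over a small subfield of $k$, determines a point
$[F]\in\DD(F)$. We call such a presentation a {\it rigidification}. For an
exact triangle $A\to B\to C\to A[1]$ of rigidified objects put
$$\theta=[B]-[A]-[C]\in\Omega^2.$$
A {\it framing} of a regular object is an ordering of its summands together
with isomorphisms between them and the corresponding members of the
universal family. A framing is a rigidification.

\begin{lem}\label{theta}
{\rm (a)} The form $\theta$ changes sign under rotation of the triangle. It
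vanishes on a direct sum of exact sequences of bundles, each defined over a
small field, with the resulting rigidifications.

\noindent
{\rm (b)} A scalar $t\in k^*$ acts on $\DD(F)$ by adding
$\pm d\log t\wedge dz(F)$, with a universal sign. If $S$ is defined over
$\C$, the point of $\DD(V\ot S)$ given by a basis of the vector space $V$
does not depend on the basis.

\noindent
{\rm (c)} Let $F_{01}\subset F_{02}\subset F_{03}$ be a flag of bundles, and
put $F_{ij}=F_{0j}/F_{0i}$ for $0<i<j$. Rigidify all six bundles, and let
$\theta_{ijl}$ be the form of $F_{ij}\to F_{il}\to F_{jl}$. Then
$\theta_{012}+\theta_{023}=\theta_{013}+\theta_{123}$.

\noindent
{\rm (d)} The form $\theta$ is preserved by $\Gamma$, and it changes sign
under $[-1]^*$.
\end{lem}

\Pf. (b) Both sides are additive in $F$, so we may assume that $F$ is a line
bundle. The scalar $t$ shifts both connections of a gauge by $-d\log t$. By
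(\ref{area}), it adds $-d\log t\wedge\Res(\nabla_1-\nabla_0)$. The cocycle
$\nabla_1-\nabla_0$ represents the Kodaira--Spencer class of $F$, so its
residue is $\pm dz(F)$. Next, $\GL(V)$ acts on $\DD(V\ot S)$ through a
homomorphism to $\Omega^2$. It is trivial on diagonal matrices since
$dz(S)=0$, hence it is trivial.

(a) The first assertion holds for any determinant functor, up to the action
of $-1$ (see \cite[Sec.~3.2]{Br}), and this action is trivial by (b). For the
second, use direct sums of gauges defined over the small fields.

(c) This is the associativity of $\DD$.

(d) It suffices to construct, for each generator $\Psi$ of $\Gamma$, an
isomorphism of determinant functors $\DD\circ\Psi\simeq\DD$ compatible with
field extensions. Such an isomorphism automatically respects
rigidifications. For a line bundle defined over $\C$, tensor every gauge
with the connection $1\ot d$. For $T_\O$ it is enough to consider bundles
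with $H^0(F)=0$. On these we have an exact sequence of exact functors
$$0\to F\to T_\O F\to H^1(F)\ot\O\to0.$$
By (b), the determinant functor $F\mapsto\DD(H^1(F)\ot\O)$ is canonically
trivial, and we get the required isomorphism. Finally, $[-1]$ preserves our
covering and changes the sign of $\Res$.
\ed

\begin{prop}\label{compare}
At the generic point of $\MM_\si$, the image of $\pi$ is the tangent space
to the fibre of the map given by the spectra of $E_1$, $E_2$ and
$\Cone\Phi$. The symplectic form on this fibre is $\pm\theta$, where
$\theta$ is computed for $E_2\to E_1\to\Cone\Phi$ with any framings.
\end{prop}

\Pf. The cone is a shift of a sheaf $E_3$, which is either the kernel or the
cokernel of $\Phi$. A covector is represented by $\psi$ on $U_0\cap U_1$
together with presentations of $\Phi\psi$ and $\psi\Phi$ as coboundaries.
Its image under $\pi$ is the deformation with cocycle $(\Phi\psi,\psi\Phi)$.
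This deforms $E_1$ and $E_2$ trivially, and the cocycle acts by zero on
$E_3$. So the image of $\pi$ is tangent to the fibre.

Let $k$ be an algebraic closure of $\C(\MM_\si)$, and let $k_0\subset k$ be
the algebraic closure of the field generated by the spectra. For the rest
of the proof we take differentials relative to $k_0$. The framings define
$E_1,E_2,E_3$ over $k_0$, so these sheaves carry connections $d$. Choose
connections $d+u^j_i$ on $E_j|_{U_i}$, for $j=1,2$, which commute with $\Phi$
and induce $d$ on $E_3$. Thus
$$d\Phi+u_i^1\Phi-\Phi u_i^2=0.$$
The difference of the points given by these two gauges is the point of
$\DD(\Cone\Phi)$ given by the $k_0$-structure. If $E_3$ is a bundle, this
holds by definition. If $E_3$ is torsion, choose a resolution
$E_2'\to E_1'$ of it by bundles over $k_0$. The bundle $E_1\times_{E_3}E_1'$
is an extension of $E_1$ by $E_2'$ and also of $E_1'$ by $E_2$. It inherits a
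gauge compatible with both sequences, which gives the assertion. Hence
$$\theta=-\tfrac12\big(\lan u_0^1,u_1^1\ran-\lan u^2_0,u^2_1\ran\big).$$

The pair $(u_1^1-u_0^1,\,u_1^2-u_0^2)$ commutes with $\Phi$ and acts by zero
on $E_3$. So it equals $(\Phi\psi,\psi\Phi)$ for a section $\psi$ of
$\und{\Hom}(E_1,E_2)\ot\Omega^1$ on $U_0\cap U_1$. Therefore
$$\theta=-\tfrac12\Res\tr\big((u_0^1\Phi-\Phi u_0^2)\wedge\psi\big)
=\tfrac12\Res\tr(d\Phi\wedge\psi).$$
For a derivation $\partial$ of $k/k_0$, the cochains $\psi(\partial)$ and
$(-u^1_i(\partial),u^2_i(\partial))$ define a covector $\xi_\partial$.
Subtracting the coboundary of $(u_i^1(\partial),u_i^2(\partial))$, we see
that $\pi(\xi_\partial)$ is the class of $\partial\Phi$, that is, the
tangent vector $\partial$. So every vector tangent to the fibre lies in the
image of $\pi$. The last formula reads
$$\theta(\partial,\partial')=\pm\tfrac12\big(\xi_\partial(\partial')
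-\xi_{\partial'}(\partial)\big).$$
By skew-symmetry of $\pi$ this equals $\pm\xi_\partial(\partial')$.
\ed

\section{Gluing}

Put $\NN_m=(\G_{\rm m})^m\rtimes\fS_m$. Let $\BB_m$ be the quotient stack of
the complement of the diagonals in $X^m$ by $\NN_m$, which acts through
$\fS_m$. A universal family identifies $\BB_m$ with the stack of regular
objects of any given class of length $m$.

Consider a smooth irreducible stack $\PP$ with morphisms $\PP\to\BB_{m_i}$,
called its {\it legs}. Assume that each leg is dominant with geometrically
irreducible generic fibre. Let $\wt\PP\to\PP$ be the
$\prod\NN_{m_i}$-torsor of framings; in all our examples it is an algebraic
space. It carries maps $z_{ij}$ to $X$, where $1\le j\le m_i$. Suppose that we
are given a rational $2$-form $\theta$ on $\wt\PP$ which is invariant under
permutations and transforms under the action map of the torus by
\begin{equation}\label{moment}
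t^*\theta=\theta\pm\sum_{i,j}d\log t_{ij}\wedge dz_{ij}.
\end{equation}
The sign is the one prescribed by Lemma \ref{theta}(b) for the sides of an
exact triangle. An {\it equivalence} $\PP\sim\PP'$ of such data is an
equivariant birational map $\wt\PP\dashrightarrow\wt\PP'$ which preserves
$\theta$ and changes each $z_{ij}$ by a constant $\tau_i\in X(\C)$. We call
$\PP$ a {\it block} if, for every leg $i$, every value of $\tau_i$ is
realized by a self-equivalence.

Two blocks with chosen legs of the same length $m$ can be glued. Compose one
of the two legs with $z\mapsto-z$, shrink both blocks so that these legs are
smooth with irreducible fibres, and put
$$\PP\#\PP'=\PP\times_{\BB_m}\PP'.$$
By (\ref{moment}), the sum $\theta+\theta'$ does not depend on the common
framing of the glued legs. So it descends to the space of framings of the
remaining legs. A translation of the glued leg of $\PP$ can be matched by a
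self-equivalence of $\PP'$, and conversely. It follows that $\PP\#\PP'$ is a
block, and that its equivalence class depends only on those of $\PP$ and
$\PP'$. We only glue along trees.

A {\it marked triangle} is a lattice triangle with a distinguished side
whose length $l$ is at most the height $N$ over it. Fix a stable object $S$
over $\C$ whose class is the primitive vector along this side. To the marked
triangle we attach the stack of exact triangles whose marked side is $V\ot S$
with $\dim V=l$, and whose other two sides are regular. Only these two sides
count as legs.

\begin{lem}\label{blocks}
Every triangle and every marked triangle defines a block. Its equivalence
class depends only on the triangle up to translations and $\SL_2(\Z)$.
Gluing with a marked triangle for which $l=N$ does not change the class of a
block.
\end{lem}

\Pf. For an unmarked triangle the condition on the legs follows from Lemma
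\ref{gen}. In the marked case we may consider sequences of bundles
$$0\to V\ot S\to B\to C\to0.$$
The spaces $\Hom(S,B)$ and $\Ext^1(C,S)$ have dimension $N$ when $B$ and $C$
are regular. Start with a regular $C$ and an extension for which
$V^*\to\Ext^1(C,S)$ is injective. Then $\Hom(B,S)=0$, so $\Ext^1(S,B)=0$, and
the map sending the extension to $B$ is smooth. Hence a general such
extension has regular $B$. Our stack is therefore a dense open substack of a
Grassmannian bundle over either leg.

Lemma \ref{theta}(b) shows that $\theta$ is well defined and satisfies
(\ref{moment}). Two universal families are isomorphic over $\C(X)$, and this
identifies the framings without changing $\theta$. The transformations
(\ref{shift}) provide the required self-equivalences; in the marked case we
take $\lambda(v(S))=0$. They also show that the choice of $S$ is immaterial.
Invariance under $\SL_2(\Z)$ and under renumbering follows from Lemma
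\ref{theta}(a),(d).

If $l=N$, then $V=\Hom(S,B)$, and $C$ is the image of $B$ under the twist in
$S$, which belongs to $\Gamma$. A framing of $B$ induces one of $C$. For
these framings $\theta=0$ by Lemma \ref{theta}(a). This proves the last
assertion.
\ed

From now on we use the same name for a triangle and for its block.

\begin{lem}\label{flip}
{\rm (a)} Let $p_0p_1p_2p_3$ be a strictly convex lattice quadrilateral
whose sides $p_0p_1$ and $p_2p_3$ are not parallel. Mark one or both of
these sides, and assume that the condition $l\le N$ holds in each triangle
$p_ip_jp_k$ containing a marked side. Then the blocks obtained by gluing
along the two diagonals are equivalent.

\noindent
{\rm (b)} Let a lattice point divide a side of an unmarked triangle $\De$
into segments of lengths $m'$ and $m''$. Cut $\De$ into $\De'$ and $\De''$ by
joining this point to the opposite vertex. Then the pull-back of $[\De]$
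under $\BB_{m'}\times\BB_{m''}\dashrightarrow\BB_{m'+m''}$ is a block
equivalent to $[\De']\#[\De'']$.
\end{lem}

\Pf. (a) Number the vertices counterclockwise. Shifting the indices by $2$
if necessary, we may assume that $\det(p_1-p_0,p_3-p_2)>0$. After applying
$\SL_2(\Z)$, the vectors $p_1-p_0$, $p_2-p_1$, $p_3-p_2$ have positive rank.
Let $\QQ$ be the stack of flags $F_{01}\subset F_{02}\subset F_{03}$ whose
successive quotients have these classes, and are of the form $V\ot S$ on
marked sides and regular on the others. It is a stack of iterated extensions
on a curve, so it is smooth and irreducible.

The open locus in $\QQ$ where $F_{02}$ and $F_{03}$ are regular is the fibre
product of the stacks of $p_0p_1p_2$ and $p_0p_2p_3$ over their common side.
The locus where $F_{13}$ and $F_{03}$ are regular is the fibre product for
the other diagonal. Both loci are non-empty because legs are dominant. So
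they are birational, and the forms agree by Lemma \ref{theta}(c).

(b) Use the same argument with $p_0,p_1,p_2$ collinear. When the spectra of
$F_{01}$ and $F_{12}$ are disjoint, we have $F_{02}=F_{01}\oplus F_{12}$
canonically, and $\theta_{012}=0$ for the induced framing.
\ed

\begin{lem}\label{dual}
Let $0<l<N$ and $P=(q,N)$. The triangles $(0,0),(l,0),P$ and
$(l,0),(N,0),P$, marked along their horizontal sides, are equivalent. The
left leg of each corresponds to the right leg of the other.
\end{lem}

\Pf. Realize the first block by sequences of bundles as in Lemma
\ref{blocks}, with the twist of $B$ also a bundle. Consider the flag
$$V\ot S\subset\Hom(S,B)\ot S\subset B.$$
Its subquotients $F_{12}\to F_{13}\to F_{23}$ give a point of the second
block. Here $F_{23}$ is the twist of $B$, and
$\Ext^1(F_{23},S)=\Hom(S,B)^*$. Our map sends $V$ to its annihilator, so it
is birational. Frame $F_{23}$ by means of the framing of $B$. Then
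$\theta_{012}=\theta_{023}=0$, and so $\theta_{123}=-\theta_{013}$. The
coordinates $z$ on both legs also change sign, up to constants. Composing
with $[-1]^*$ gives an equivalence.
\ed

\section{Normal form}

Fix $h\ge1$, which we call the {\it level}. Let $\TT$ be a unimodular
triangle dilated by $h$. For $m$ divisible by $h$, let $\WW_m$ be a triangle
with sides of lengths $m,h,h$ and area $mh$, marked along a side of length
$h$. There are two such marked triangles, mirror images of each other; we
shall see that they are equivalent. Gluing with $\WW_h$ has no effect. Put
$$\HH=\WW_{2h}\#\WW_{2h},$$
glued along the long legs. This block has two legs of length $h$, and
$\HH^j$ denotes a chain of $j$ copies of it.

The {\it weight} of an unmarked triangle is its area. The weight of a marked
triangle is its area minus $l^2$, that is, $l(N-l)$. Weights are added under
gluing. The operations of the preceding section preserve the total weight.
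The weights of $\TT$, $\WW_m$ and $\HH$ are $h^2$, $h(m-h)$ and $2h^2$.

Our algorithm is based on the following step. Consider a triangle of content
$h$ with vertices $O=(0,0)$, $R=(l,0)$ and $P=su$, where $u$ is primitive with
second coordinate $n>0$. Its height over $OR$ is $N=sn$. Assume that $n>1$.
Let $w$ be the vector with $\det(u,w)=1$ whose second coordinate $y$
satisfies $0<y<n$, and put $Z=sw$.

The triangle $OPZ$, marked along $PZ$, has weight $0$, so we may attach it.
The quadrilateral $ORPZ$ is strictly convex, since
$$\det(P-R,w-u)=s+l(n-y)>0$$
and the corresponding determinants at the other three vertices are clearly
positive. Its sides $OR$ and $PZ$ are not parallel. Lemma \ref{flip}(a) gives
\begin{equation}\label{step}
ORP\ \sim\ ORZ\ \#\ RPZ.
\end{equation}
Here $RPZ$ is marked along $PZ$ and has weight $sl(n-y)>0$, while $ORZ$ has
height $sy<N$ over $OR$. Both have content $h$, because each has two side
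lengths in common with $ORP$.

If $OR$ is marked, (\ref{step}) remains valid provided that $sy\ge l$.
There is a mirror version of the step which uses the right side instead of
the left one.

\begin{lem}\label{chain}
The two versions of $\WW_m$ are equivalent. Every chain of marked triangles
of content $h$, with end legs of lengths $m$ and $m'$, is equivalent to the
chain $\WW_m\#\HH^j\#\WW_{m'}$ of the same weight.
\end{lem}

\Pf. We first show, by induction on the weight, that a marked triangle of
content $h$ is equivalent to a chain of $\WW$'s of the same weight. In
weight $0$ it is $\WW_h$. Otherwise let $OR$ be the marked side, so that
$0<l<N$. The other two sides cannot both have length $N$, for then $N$ would
divide $l$. By symmetry assume that $OP$ has length $s<N$.

Suppose that $sy<l$, and replace the triangle by the one from Lemma
\ref{dual}. The side $OP$ becomes, up to a shear, the right side. For the
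mirror step $w$ is replaced by $u-w$. Thus $y$ becomes $n-y$ while $l$
becomes $N-l$, and we have $s(n-y)>N-l$. So we may assume that $sy\ge l$ and
apply (\ref{step}).

If $sy>l$, both new triangles have positive weight, and we use the induction
hypothesis. If $sy=l$, then $ORZ$ has weight $0$ and $s=\gcd(s,l)=h$. So our
triangle is equivalent to $RPZ$, whose marked side has length $h$.

It remains to treat the case $l=h$. Now $sy\ge l$ holds automatically, with
equality only for $s=h$ and $y=1$. In that case, after a shear,
$P=(h,N)$ and $Z=(0,h)$. Then $ORP$ and $RPZ$ are the two versions of
$\WW_N$. This completes the induction and also proves the first assertion of
the lemma.

We now prove the second assertion by induction on the total weight. By what
we have shown, the chain is equivalent to one that consists of $\WW_m$,
several blocks $\WW_n\#\WW_n$ glued along their long legs, and $\WW_{m'}$.
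It suffices to show that $\WW_n\#\WW_n$ is equivalent to a power of $\HH$
when $n\ge3h$. Realize it by the quadrilateral
$$(0,0),\quad(h,-h),\quad(n,0),\quad(h,h),$$
with its first and third sides marked. These sides are not parallel, since
$n\neq2h$. The flip gives $\WW_{2h}\#\PP$, where $\PP$ is a marked triangle
of content $h$ and smaller weight, with legs of lengths $2h$ and $h$. By
induction $\PP\sim\WW_{2h}\#\HH^j$, and so $\WW_n\#\WW_n\sim\HH^{j+1}$.
\ed

\begin{prop}\label{normal}
Let $\PP$ be glued along a tree from unmarked triangles whose contents are
divisible by $h$, at least one of them being equal to $h$. Let
$m_1,\dots,m_n$ be the lengths of its legs. Then $\PP$ is equivalent to a
block of the same weight of the following form: a tree of copies of $\TT$,
with $\HH^j\#\WW_{m_1},\WW_{m_2},\dots,\WW_{m_n}$ attached to its legs.

In particular, two lattice triangles with the same area and the same side
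lengths, in the same cyclic order, are equivalent.
\end{prop}

\Pf. Consider first a single triangle of content $h$. Step (\ref{step}) or
its mirror version replaces it by an unmarked triangle of smaller area with
a marked triangle attached, and preserves the cyclic order of the legs. The
process stops only when the area equals the product of any two side lengths,
that is, at $\TT$. So we get $\TT$ with three chains attached, and Lemma
\ref{chain} applies to these chains.

Apply this to $h\De_3$, where $\De_3$ has vertices $(0,0),(1,0),(2,3)$. All
its sides have length $h$ and its weight is $3h^2$. So it is equivalent to
$\TT$ with a single $\HH$ attached to one leg. Both $h\De_3$ and $\TT$ have a
lattice symmetry permuting their sides cyclically. Therefore $\HH$ can be
moved from any leg of $\TT$ to any other. This proves the proposition for a
single triangle. The last assertion follows, since the weight determines $j$.

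In general, start from a triangle of content $h$ and attach the others one
at a time. A new triangle $\De$ is glued to the long leg of some $\WW_m$.
Suppose that its content is larger than $h$, so that $m>h$. Give $\De$ the
vertices $(0,0),(q,-N),(m,0)$ with $0<q\le N$. Give $\WW_m$ the vertices
$(0,0),(m,0),(0,h)$, with the side opposite to the origin marked. Since
$qh<mN$, their union satisfies the hypotheses of Lemma \ref{flip}(a). After
the flip each of the two triangles has a side of length $h$, so each has
content $h$.

Thus in all cases we only have to attach triangles of content $h$. Apply the
first part of the proof and Lemma \ref{chain}, and move all copies of $\HH$
to the first leg.
\ed

\section{Products of planes}

Let $\PP$ be a block glued from triangles. Scalars act as automorphisms of
its objects, and the sum of all the $z_{ij}$ is constant. Let $|\PP|$ be a
variety whose function field consists of the invariant rational functions on
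$\wt\PP$. The {\it generic leaf} of $\PP$ is the generic fibre of the map
from $|\PP|$ onto its image in $\prod\Sym^{m_i}X$. By (\ref{moment}),
$\theta$ descends to a $2$-form on the generic leaf. We say that the generic
leaf {\it splits} over a field if over that field it is birational, with this
form, to a power of $\bS$.

We shall use the following consequence of (\ref{moment}). Order the spectrum
$w_1,\dots,w_m$ of an internal edge, that is, of a pair of glued legs. The
torus $(\G_{\rm m})^m/\G_{\rm m}$ acts on the resulting cover of the generic
leaf by changing the gluing isomorphism. The contraction of $\theta$ with its
$j$-th generator is $\pm dw_j$.

For blocks glued from unmarked triangles and $\WW$'s this action is
generically free, because their general objects have only scalar
automorphisms. Indeed, for an unmarked triangle all components of a general
$A\to B$ between stable summands are non-zero. For $\WW_m$ with $m>h$, a
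general $h$-dimensional subspace of $\C^m$ is preserved by no non-scalar
diagonal matrix.

\begin{prop}\label{split}
In the situation of Proposition \ref{normal} assume that $h=1$. Then the
spectra of the legs are generic subject to the single condition that their
total sum is constant, and the generic leaf splits over its ground field.
\end{prop}

\Pf. On a leg of length $1$, rescaling the gluing isomorphism is absorbed by
a scalar automorphism. So for such a gluing we have
$|\PP\#\PP'|=|\PP|\times_X|\PP'|$. The point of $X$ is determined by the
remaining legs. Hence the generic leaf is the product of the two generic
leaves, with ground fields extended and with the sum of the two forms.

At level $1$ we have $|\TT|=X^2$ and $|\WW_m|=\Sym^mX$, and the generic
leaves are points. By Proposition \ref{normal}, it remains to show that the
generic leaf of $\HH$ is birational to $\bS$ over the field $k=\C(X^2)$ of an
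adjacent copy of $\TT$.

Order the spectrum $w_1,w_2$ of the internal edge of $\HH$. This gives a
double cover of the leaf which is generically a $\G_{\rm m}$-torsor over the
curve $X_k$ with coordinate $w_1$. So the cover is birational to
$X_k\times\G_{\rm m}$, with the form $\pm d\log t\wedge dw_1$. The covering
involution inverts $t$ up to a function of $w_1$, so it interchanges the
divisors $t=0$ and $t=\infty$. Thus some model of the leaf contains a copy of
$X_k$ along which $\theta$ has a simple pole with residue $\pm\om$.

On the other hand, $\TT\#\HH\sim\De_3$. The generic leaf of $\De_3$ is the
plane $\P\Hom(E_2,E_1)$ over $k$, and $\pi$ is regular on it by
\cite[Sec.~3]{P}. A curve of genus one cannot be exceptional over a smooth
surface. So, by Proposition \ref{compare}, the cubic on which $\pi$ vanishes
is $X_k$, with residue $\pm\om$. The sign is removed by $[-1]$.

Let $L$ be the hyperplane class of this cubic, and suppose that
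$L\not\simeq\O(3x_0)$. Choose distinct points $q_1,q_2,q_3\in X(k)$ with
$L^2(-q_1-q_2-q_3)\simeq\O(3x_0)$. They are not collinear. The quadratic
transformation centred at them takes our plane with its $2$-form to $\bS_k$.
\ed

For a triangle $\De$ with side lengths $a,b,c$, let
$$B_\De\subset\Sym^aX\times\Sym^bX\times\Sym^cX$$
be the locus where the total sum is zero. It is birational to
$\P^{a+b+c-3}\times X^2$ over $X^2$. Put $K_0=\C(B_\De)$, and let $Y$ be the
generic leaf of $[\De]$.

\begin{cor}\label{point}
The map $[\De]\to B_\De$ is dominant, and $Y$ is geometrically irreducible of
dimension $2g$. It splits over every extension of $K_0$ over which some point
of one of the three spectra is rational. If $\De$ has content $1$, it splits
over $K_0$.
\end{cor}

\Pf. Cut off a segment of length $1$ from the relevant side, using Lemma
\ref{flip}(b). One of the resulting triangles has content $1$, so
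Proposition \ref{split} applies. If $\De$ itself has content $1$, no cutting
is needed. The dimension is $(\de+1)-(a+b+c-1)=2g$.
\ed

We can now prove the existence statements of Theorem \ref{main}. By
Proposition \ref{compare} and Corollary \ref{point}, $\pi$ has generic rank
$2g$, and the field of Casimir functions on $\MM_\si$ is $K_0$. If $h=1$ or
$g=0$, then $\MM_\si$ is Poisson birational to $\bS^g\times B_\De$ over
$B_\De$. Restricting to a general fibre of $\det$ gives the decomposition of
$\MM_\si^0$. This also proves the sufficiency of the first condition in (ii).

Under the second condition the two triangles have the same area. After
passing to dual triples if necessary, their side lengths are in the same
cyclic order. Proposition \ref{normal} gives an equivalence of blocks. This
yields a Poisson birational map which takes fibres of $\det$ to fibres
of $\det$.

\begin{lem}\label{torelli}
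If $M$ and $M'$ are Poisson birational and $g>0$, then $g=g'$,
$a+b+c=a'+b'+c'$ and $(X,\om)\simeq(X',\om')$.
\end{lem}

\Pf. The first two equalities follow by comparing ranks and dimensions. By
Corollary \ref{point}, a general leaf of $M$ is birational to $\bS^g$ with its
$2$-form. The intersection, over all sufficiently small Zariski open sets
$U$, of the groups of periods of this form on $U$ is a birational invariant.

Let $\Lambda$ be the period lattice of $\om$. The group
$H_2(\P^2\setminus X,\Z)$ is generated by tubes over loops in $X$, so the
periods on $(\P^2\setminus X)^g$ lie in $2\pi i\Lambda$. Conversely, such
tubes, in the first factor, can be chosen inside any dense Zariski open set.
So the invariant equals $2\pi i\Lambda$, and it determines $(X,\om)$.
\ed

\section{The Brauer obstruction}

The stack $[\De]$ is generically a $\G_{\rm m}$-gerbe over its coarse space.
Let $\alpha\in\Br K_0(Y)$ be the class of this gerbe. The same definition
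applies to blocks glued from unmarked triangles and $\WW$'s. The class is
preserved by equivalences, and the class of a glued block is the pull-back of
the class of any one of its pieces. It vanishes if and only if a dense open
substack carries a line bundle on which scalars act with weight $1$. Recall
that on a smooth stack any line bundle extends from an open substack.

Throughout this section $p$ is a prime dividing the content of $\De$, and
$\TT$ and $\WW_{2p}$ are taken at level $p$.

\begin{lem}\label{ram}
Let $k$ be an extension of the function field of $|\TT|$ or $|\WW_{2p}|$,
with a discrete valuation trivial on $\C$ at which $\alpha$ is ramified. Then
the reductions of the spectra satisfy the following relations. For $\TT$
they can be numbered so that $z_{1j}+z_{2j}+z_{3j}=0$ for $j=1,\dots,p$. For
$\WW_{2p}$, the sum of some two members of the long spectrum and one member of
the short spectrum lies in $X(\C)$.
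\end{lem}

\Pf. Present the objects as injections $f:A\to B$ with torsion cokernel.
Here $v(A)=(p,0)$, and $v(B)$ is $(p,p)$ or $(p,2p)$; in the second case
$A=\O^p$. The spectrum of the cokernel is the divisor of $\det f$.

We may assume that $k$ is complete, with ring of integers $R$ and residue
field $\kappa$. The fibre of $A$ at $x_0$ is a twisted vector space of rank
$p$. So the ramified class $\alpha$ is represented by a division algebra
$\mathbb D$ of degree $p$. Let $\O_{\mathbb D}$ be its maximal order and
$\Pi$ a uniformizer. Then $\kappa'=\O_{\mathbb D}/\Pi\O_{\mathbb D}$ is a
cyclic extension of $\kappa$ of degree $p$, and conjugation by $\Pi$
generates its Galois group.

Replacing $\mathbb D$ by its opposite if necessary, we may view the twisted
bundles $A$ and $B$ as $\mathbb D\ot\O$-modules on $X_k$. Their underlying
bundles become $A^p$ and $B^p$ over $\bar k$. Extend them to modules
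$\mathcal A$, $\mathcal E$ over $\O_{\mathbb D}\ot\O$ on $X_R$ which are
reflexive, and hence locally free, over $\O$. The sheaf
$\bar A=\mathcal A/\Pi\mathcal A$ has projective dimension one on $X_R$, so
it is torsion-free on the special fibre. Its $p$ Galois conjugates are the
successive quotients of a filtration of $\mathcal A\ot\kappa$. Counting ranks
shows that $\bar A$ is a line bundle on $X_{\kappa'}$. In particular,
$\mathcal A\ot\kappa$ is semistable, and the stable summands of $A$ specialize
to the conjugates of $\bar A$. The same holds for
$\bar B=\mathcal E/\Pi\mathcal E$.

Replacing $\mathcal A$ by some $\Pi^n\mathcal A$, we may assume that
$f(\mathcal A)$ is contained in $\mathcal E$ but not in $\Pi\mathcal E$. We
get a non-zero map $\bar f:\bar A\to\bar B$. The divisor of $\det f$
specializes to the sum of the conjugates of the divisor of $\bar f$. The
latter has degree $1$ or $2$, and its points add up to
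$z(\bar B)-z(\bar A)$. This gives the stated relations.
\ed

\begin{prop}\label{unram}
Let $K'$ be an algebraic extension of $K_0$ over which each of the three
spectra is a disjoint union of Galois-stable subsets with $p$ elements. Then
$\alpha$ is unramified on every smooth model of $Y_{K'}$ on which the
bivector is regular.
\end{prop}

\Pf. Cut the sides into segments of length $p$ and apply Proposition
\ref{normal}. We find that $Y_{K'}$ is obtained by extension of scalars from
the generic leaf of a tree of copies of $\TT$ with some $\HH^j$ attached to
one leg. Regard this block as a tree whose vertices are copies of $\TT$ and
$\WW_{2p}$. The outer spectra are generic subject to one condition on their
total sum.

Suppose that $\alpha$ is ramified along a prime divisor of the model. Let
$x$ be a local equation of this divisor, and let $\nu$ be the valuation,
normalized by $\nu(x)=1$ and extended to the algebraic closure of the
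function field. It is trivial on $\bar K_0$. Lemma \ref{ram} applies to every
vertex of the tree. If there is only one vertex, it contradicts the
genericity of the outer spectra.

Otherwise choose two end vertices. At most one end is a $\WW_{2p}$, so we may
assume that the first is a $\TT$ with two outer legs. By Lemma \ref{ram},
the spectrum of its internal edge reduces to $p$ points of $X(\bar K_0)$, each
of which is, up to sign and a constant, a sum of two outer points. By
genericity these $p$ points are distinct. Let $\phi_1$ be a member of this
spectrum. It is then defined over an extension unramified at $\nu$.

The internal edge of the second end is a different one. Otherwise both ends
would be copies of $\TT$, and we would get a relation between four outer
points. If the second end is a $\TT$, let $\phi_2$ be a member of the spectrum
of its internal edge. If it is a $\WW_{2p}$, its outer leg is the short one,
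and we let $\phi_2$ be the sum of the two members given by Lemma \ref{ram}.
In both cases $\phi_2$ reduces to a point of $X(\bar K_0)$.

Thus $\phi_1$ and $\phi_2$ are proper partial sums of the spectra of two
different internal edges. The regluing tori of these edges commute, preserve
all spectra and act generically freely. Choosing rational eigenfunctions
$t_1,t_2$ for suitable characters, we get
$$\pi(d\phi_1,d\phi_2)=0,\qquad \pi(d\phi_i,d\log t_j)=\de_{ij}.$$
Let $y_i$ be the value at $\phi_i$ of a local parameter on $X_{\bar K_0}$ at
the reduction of $\phi_i$. Then $dy_i$ is a unit multiple of $d\phi_i\neq0$.
Moreover $\nu(y_2)>0$, and $\nu(y_1)\ge1$ because $y_1$ lies in an unramified
extension. Hence
$$\nu\big((\pi\wedge\pi)(d\log y_1,d\log y_2,d\log t_1,d\log t_2)\big)
=-\nu(y_1)-\nu(y_2)<-1.$$

Complete $x$ to \'etale coordinates $x,x_2,\dots,x_{2g}$. In characteristic
zero, the logarithmic differential of any non-zero algebraic function is a
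combination of $d\log x,dx_2,\dots,dx_{2g}$ whose coefficients have
$\nu\ge0$. Since $\pi$ is regular and $d\log x$ occurs at most once in an
exterior product, the valuation above is at least $-1$. This is a
contradiction.
\ed

By purity, a Brauer class unramified on $(\P^2)^g$ comes from the ground
field. So under the hypothesis of Proposition \ref{unram}, the leaf $Y$ can
split over $K'$ only if $\alpha$ comes from $\Br K'$. We now exclude this in
two situations.

\begin{prop}\label{cyclic}
Assume that some side of $\De$ has length greater than $p$. Let
$\gamma\in\Gal(\bar K_0/K_0)$ act on the three spectra with all cycles of
length $p$. Then $Y$ does not split over the fixed field $K'$ of $\gamma$.
\end{prop}

\Pf. The absolute Galois group of $K'$ is procyclic, and it is torsion-free
because $K'\supset\C$. So $\Br K'=0$, and it suffices to show that
$\alpha\neq0$ over $K'$. Let $K''$ be the extension of $K'$ of degree $p$.

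Divide the spectrum of a long side into two non-empty $\gamma$-stable parts,
and cut $\De$ accordingly into $\De_1$ and $\De_2$. Both have content
divisible by $p$. Let $\PP_i$ be the stack over $K'$ obtained from $[\De_i]$
by fixing the spectra of its two outer sides. It is smooth and irreducible by
Lemma \ref{gen}. The spectrum of the common side gives a map from $\PP_i$ to a
projective space $\P$ over $K'$. By Corollary \ref{point} this map is
dominant with geometrically irreducible generic fibre.

Let $\QQ\subset\PP_1\times_\P\PP_2$ be the open locus where at least one of
the two maps is smooth. It is smooth and each of its components dominates
$\P$, so it is irreducible. The gerbe over $Y_{K'}$ is birational to the
vector bundle on $\QQ$ of homomorphisms between the two copies of the common
side. If $\alpha=0$, this vector bundle carries a line bundle of weight $1$.
Its restriction to the zero section is a line bundle $\mathcal L$ on $\QQ$
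whose weights $n_1,n_2$ for the scalars of $\PP_1,\PP_2$ satisfy
$n_1+n_2=1$. We shall show that $p$ divides $n_1$. By symmetry it then divides
$n_2$, which is impossible.

A point of $\PP_1$ is a morphism $A\to B$, where $A$ and $B$ are its outer
sides up to shift. Choosing one point in each cycle of $\gamma$, we write $A$
and $B$ as direct images of regular objects $\bar A,\bar B$ on $X_{K''}$. Let
$\kappa$ be the function field of $\Hom(\bar A,\bar B)$, viewed as a vector
space over $K'$, and let $f:A_\kappa\to B_\kappa$ be the direct image of the
generic morphism.

Geometrically, $f$ gives a direct sum of $p$ points of $[\De_1/p]$, which are
generic and independent over $\C$. So the cone of $f$ is regular with generic
spectrum. This spectrum, together with the outer spectra of $\De_2$, forms
the generic point of $B_{\De_2}$. Hence the fibre $\mathcal F$ of
$\PP_2\to\P$ over the image of $f$ is geometrically irreducible, and the map
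is smooth along it. Thus $\{f\}\times\mathcal F$ lies in $\QQ$.

The automorphism group of $f$ contains the Weil restriction of $\G_{\rm m}$
from the field $\kappa\ot_{K'}K''$ to $\kappa$. This torus acts on the
restriction of $\mathcal L$ to $\{f\}\times\mathcal F$ by a character defined
over $\kappa$. Such a character is a power of the norm, so its weight $n_1$
on scalars is divisible by $p$.
\ed

To treat both kinds of moduli spaces at once, let $\C'\subset\bar K_0$ be the
algebraic closure of the field $\C(X^2)$ of determinants. Put $K=K_0$ if
$M=\MM_\si$, and $K=K_0\C'$ if $M=\MM^0_\si$. In the second case $M\ot\C'$ is
the geometric generic fibre of $\det$. So $K$ is the field of Casimir
functions of $M$, respectively of $M\ot\C'$, and $Y_K$ is its generic leaf.
In both cases the action on the spectra gives a surjection
$$\rho:\Gal(\bar K/K)\to G=\fS_a\times\fS_b\times\fS_c,$$
since the fibres of the sum maps $X^m\to X$ are connected.

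\begin{prop}\label{equal}
If $a=b=c=p$ and $g>0$, then $Y$ does not split over $K$.
\end{prop}

\Pf. Proposition \ref{unram} applies with $K'=K$, so we must show that
$\alpha$ does not come from $\Br K$. Arrange that $A$ and $B$ are bundles of
the same rank $n$ and that $C$ is torsion. Since $g>0$ we have $n\ge3$. Let
$k$ be the field generated by the unordered spectra of $A$ and $B$, together
with $\C'$ in the case of fixed determinants. Put $V=\Hom(A,B)$, a vector
space over $k$. Then $K$ is the function field of
$\P H^0(\det B\ot\det A^{-1})$, embedded in $k(V)$ by $f\mapsto\det f$.

Our gerbe is open in the smooth stack $[V/\Aut A\times\Aut B]$. The fibre at
$0$ of a line bundle on this stack is a character defined over $k$. It is a
product of powers of the two norms, so its weight is divisible by $p$. Thus
$\alpha\neq0$. On the other hand, $\alpha$ vanishes over $k(V)$. It remains to
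show that $\Br K\to\Br k(V)$ is injective.

The vertical line of abscissa $n-1$ meets $\De$ in a segment of length
$p(n-1)/n>1$. So it contains an interior lattice point $q$ of $\De$. Let $L$ be
a line bundle over $\C$ of class $v(A)-q$. The pair $(A,B)$ is generic. By
Lemmas \ref{blocks} and \ref{gen}, we can therefore find exact sequences over
$k$
$$0\to L\to A\to I\to0,\qquad 0\to I\to B\to L'\to0,$$
with $I$ regular and $L'$ a line bundle. Let $f_0\in V$ be the composition
$A\to I\to B$. Then $\det f_0=0$, and the differential of $\det$ at $f_0$ is
the natural map $\Hom(A,B)\to\Hom(L,L')$. This map is surjective, because
$\mu(L)<\mu(I)<\mu(B)$ implies $\Ext^1(I,B)=\Ext^1(L,I)=0$.

Let $\ell\subset H^0(\det B\ot\det A^{-1})\ot_kK$ be the generic line. The
scheme $\{f\in V_K:\det f\in\ell\}$ is smooth over $\ell$ at the $K$-point
$f_0$. Its component through $f_0$ is therefore not contained in $\det f=0$,
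and has function field $k(V)$. A smooth rational point gives the required
injectivity.
\ed

\noindent{\it End of the proof of Theorem \ref{main}}.
Let $h>1$ and $g>0$. By Propositions \ref{cyclic} and \ref{equal}, $Y$ does
not split over $K$. A decomposition as in (i) would give such a splitting, so
(i) is proved.

Now let $M$ and $M'$ be Poisson birational, with $g>0$. By Lemma
\ref{torelli} we may assume that $(X,\om)=(X',\om')$, $g=g'$ and
$a+b+c=a'+b'+c'$. By (i), $h=1$ if and only if $h'=1$. So assume that
$h,h'>1$. The birational map identifies the fields $K$ and the generic leaves
over them. We obtain two surjections $\rho,\rho'$ from $\Gal(\bar K/K)$ onto
$G$ and $G'$.

Call a triangle exceptional if its three side lengths are equal to one prime
number. If both triangles are exceptional, the equality of perimeters
finishes the proof. Suppose that $\De$ is not exceptional. Choose a prime $p$
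dividing $h$, and $\gamma\in\Gal(\bar K/K)$ as in Proposition \ref{cyclic}.
For every $\eta\in\ker\rho$, the leaf does not split over the fixed field of
$\eta\gamma$. By Corollary \ref{point}, the permutation $\rho'(\eta\gamma)$
has no fixed points.

The subgroup $\rho'(\ker\rho)$ is normal in $G'$. A non-trivial normal
subgroup of a symmetric group is transitive. So if $\rho'(\ker\rho)$ were
non-trivial, it would act transitively on one of the three spectra of $\De'$,
and some $\rho'(\eta\gamma)$ would have a fixed point. Hence
$\ker\rho\subset\ker\rho'$, and $G'$ is a quotient of $G$.

If $\De'$ is not exceptional either, then $G\simeq G'$ by symmetry. Symmetric
groups are directly indecomposable, so the Krull--Schmidt theorem shows that
$(a',b',c')$ is a permutation of $(a,b,c)$.

Finally, suppose that $a'=b'=c'=p'$ is prime. Then $h$ divides $a+b+c=3p'$,
and $h<p'$ because $\De$ is not exceptional. So $h=3$ and $p'\ge5$. The simple
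alternating group of degree $p'$ occurs three times as a composition factor
of $G'$, hence also of $G$. This forces $a=b=c=p'$, a contradiction.
\ed

\end{document}
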